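\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\numberwithin{equation}{section}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\title{A Counting Proof of the\\ Generalized Clifford-Severi Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Barja's Generalized Clifford-Severi inequality, for
every Albanese dimension and every degree of subcanonicity. By writing down
linearly independent sections we show that
$(L+nH)^n\geq\delta(L)\,n!\,h^0(L)$ on any smooth projective $n$-fold, for $L$
nef and $H$ big and base point free. One application of Pardini's covering
trick then removes $H$. We also show by an example that the continuous moving
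part appearing in the theorem must be taken on a resolution of the base ideal.
\end{abstract}

\section{Introduction and preliminaries}

A line bundle on an irregular variety moves in a family, obtained by twisting
it with topologically trivial bundles. Barja \cite{B} discovered that the
number of sections of a general twist bounds the degree from below, with a
constant that is factorial in the Albanese dimension. The purpose of this paper
is to give an elementary proof of his theorem.

We first fix the terms of the statement. Let $a:X\to A$ be a morphism to an
abelian variety and $L$ a line bundle on $X$. The \emph{continuous rank} of $L$
is
$$h^0_a(L)=\min\{h^0(X,L\otimes a^*\alpha)\mid\alpha\in\widehat A\}.$$
Let $r(L)\in[1,\infty]$ be the infimum of the real numbers $r\geq1$ for which
$rK_X-L$ is pseudoeffective, and put
$$\delta(L)=\frac{2r(L)}{2r(L)-1}\in[1,2],$$
with $\delta(L)=1$ if $r(L)=\infty$. We call $L$ \emph{$a$-big} if it is big on
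a general fibre of the Stein factorization of $a$. The \emph{continuous moving
part} of $L$ is obtained by resolving the common base ideal of the general
twists of $L$ and subtracting the resulting divisor
(Definition~\ref{moving}).

\bigskip
\noindent{\bf Main Theorem (Generalized Clifford-Severi Inequality \cite{B})}
{\it Let $L$ be a nef line bundle on a smooth projective $n$-fold $X$ over an
algebraically closed field of characteristic $0$. Let $a:X\to A$ be a morphism
to an abelian variety, with $k=\dim a(X)\geq1$. Then:
\begin{itemize}
\item[(i)] $L^n\geq\delta(L)\,n!\,h^0_a(L)$ if $k=n$. The constant is $2\,n!$
when $K_X-L$ is pseudoeffective.
\item[(ii)] $L^n\geq\delta(L)\,k!\,h^0_a(L)$ if $k<n$ and the continuous moving
part of $L$ is $a$-big.
\item[(iii)] $L^n\geq k!\,h^0_a(L)$ if $k<n$ and $L$ is $a$-big.
\end{itemize}}
\medskip

The hypothesis of (ii) needs a comment. Our continuous moving part is the one
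used in the proof in \cite{B}, and the one defined in \cite[\S2.4]{BPS} and
\cite[\S3]{B2}. The wording of \cite[Definition 3.1]{B} removes only the
divisorial part of the base locus on $X$ itself. With that wording (ii) is
false: see Example~\ref{example}.

For $L=K_X$ on a minimal surface, (i) is the Severi inequality
$K_X^2\geq4\chi(\omega_X)$, which Pardini \cite{P} proved by passing to the
limit over the covers induced by multiplication on $A$. Barja combined her
covering trick with Xiao's method, and Zhang \cite{Z} independently treated the
canonical bundle through a relative Noether inequality. A much shorter proof of
(i) was later found by Barja, Pardini and Stoppino \cite{BPS}. They extend the
continuous rank to a function of a real variable, compute its left derivative,
compare it with the derivative of the volume, and integrate. Jiang \cite{J}
carried this method over to $k<n$, and \cite{B2} gives another proof of (i), by
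continuous Harder-Narasimhan filtrations. All these proofs are inductions on
the dimension.

We deduce the theorem from an inequality that does not involve abelian
varieties.

\bigskip
\noindent{\bf Theorem A} {\it Let $X$ be a smooth projective $n$-fold, $L$ a nef
divisor and $H$ a base point free divisor. Let $1\leq k\leq n$ and assume
$L^{n-k}H^k>0$. If $k<n$, assume also that $L+kH$ is base point free. Then
$$(L+kH)^n\geq\delta(L)\,k!\,h^0(X,L).$$}

The idea is easiest to see for $k=n$ and without the factor $\delta(L)$. Take
rational functions $x_1,\dots,x_n\in H^0(H)$ which are local coordinates at a
general point, and a basis $\{s_i\}$ of $H^0(L)$ with distinct leading
monomials. The products
$$s_i^m\,x_1^{c_1}\cdots x_n^{c_n},\qquad 0\leq c_1,\dots,c_n<m,$$
again have distinct leading monomials, by uniqueness of division by $m$. So
$h^0(m(L+nH))\geq m^nh^0(L)$, which gives $(L+nH)^n\geq n!\,h^0(L)$.

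The complete proof of (i) has three ingredients:
\begin{itemize}
\item Clifford's theorem and Riemann-Roch on a curve (Lemma~\ref{clifford}).
\item The count above, made along a curve instead of at a point, so that it
picks up the factor $\delta(L)$ (Proposition~\ref{count}).
\item Pardini's covering trick, applied once (Proposition~\ref{cover}).
\end{itemize}
It has no induction on the dimension. It does not use Harder-Narasimhan
filtrations, generic vanishing, continuous rank functions, restricted volumes
or resolution of base loci. Parts (ii) and (iii) follow from the same count.

Several ideas are borrowed. Counting sections by leading monomials is the basis
of the theory of Okounkov bodies \cite{O,LM,KK}, and the products $s^mx^c$
imitate the basis of a Frobenius push-forward. Upper bounds for $h^0$ by the
volume plus an explicit error were obtained, by other methods, by Yuan and
Zhang \cite{YZ} and by Chen \cite{C}. Feeding a bound of this kind into the
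covering trick is the strategy of \cite{Z}. The case distinction in
Lemma~\ref{clifford} comes from \cite{B}, as do the two reductions for $k<n$
(cutting by moving divisors, and descending to the base of a fibre space). Our
contribution is Proposition~\ref{count}, and with it Theorem A. No result of
the papers just mentioned is assumed.

Section 2 collects what we need about $\delta$. Section 3 deals with the
continuous moving part and matters only when $k<n$. Theorem A and the Main
Theorem are proved in Section 4.

\bigskip
\noindent{\bf Notations and conventions} The ground field $\Bbbk$ is
algebraically closed of characteristic $0$. Varieties are irreducible and
projective, and smooth unless we say otherwise. \emph{Free} means base point
free. For a divisor $D$ we regard $H^0(D)$ as a space of rational functions. We
write $D\preceq D'$ if $D'-D$ is pseudoeffective, and $\equiv$ for numerical
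equivalence. Besides the theorems of Bertini, Hironaka, Clifford and
Riemann-Roch, we use the following textbook facts.
\begin{itemize}
\item[(F1)] If $D$ is nef and $P$ is any divisor on an $n$-fold, then
$h^0(mD+P)=D^nm^n/n!+O(m^{n-1})$ \cite[1.4.41]{La}.
\item[(F2)] The product of a pseudoeffective divisor with $n-1$ nef divisors is
nonnegative. A nef divisor $D$ is big if and only if $D^n>0$. A big divisor is
big on every subvariety not contained in a certain proper closed subset
\cite[\S1.4, \S2.2]{La}.
\item[(F3)] On an abelian variety $A$ of dimension $q$, multiplication $\mu$ by
$d$ is \'etale of degree $d^{2q}$, and $\mu_*\cO_A$ is the direct sum of the
$d$-torsion elements of $\widehat A={\rm Pic}^0(A)$. If $\Theta$ is ample, then
$\mu^*\Theta\equiv d^2\Theta$, and $\Theta\otimes\alpha$ is a translate of
$\Theta$ for every $\alpha\in\widehat A$ \cite{Mu}.
\end{itemize}

\section{The subcanonicity index}

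The pseudoeffective cone is closed, so $L\preceq r(L)K_X$ whenever $r(L)$ is
finite.

\begin{lemma}\label{delta} Let $L$ be a divisor on $X$.
\begin{itemize}
\item[(i)] If $\pi:Y\to X$ is surjective and generically finite and
$L'\preceq\pi^*L$, then $\delta(L')\geq\delta(L)$.
\item[(ii)] If a smooth curve $C\subseteq X$ is a complete intersection of nef
divisors, then $\delta(L_{|C})\geq\delta(L)$.
\end{itemize}
\end{lemma}

\begin{proof} We may assume that $r=r(L)$ is finite. In (i) the ramification
formula gives $L'\preceq r\pi^*K_X\preceq rK_Y$. In (ii), (F2) and adjunction
give $L\cdot C\leq rK_X\cdot C\leq r\deg K_C$.
\end{proof}

\begin{lemma}\label{clifford} Let $L$ be a divisor on a curve $C$, let
$V\subseteq H^0(C,L)$ be a nonzero subspace, and let $y\in\Bbbk(C)$ be
nonconstant. Then some ratio of two nonzero elements of $V+yV$ has degree at
least $\delta(L)\dim V$.
\end{lemma}

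\begin{proof} Let $E$ be the smallest divisor with $V\subseteq H^0(E)$. Put
$e=\deg E$ and $h=\dim V$, so that $0\leq e\leq\deg L$. The space $V+yV$
defines a free subsystem of $|E+(y)_\infty|$. Hence the ratio of two general
elements has degree $e+\deg y$, and we must show that
$\delta(L)h\leq e+\deg y$.

If $\delta(L)=1$ this follows from $h\leq e+1$. Otherwise $r=r(L)$ is finite and
$0\leq e\leq r(2g-2)$, where $g$ is the genus of $C$. Thus $g\geq1$, and so
$\deg y\geq2$. If $E$ is special, Clifford's theorem gives
$\delta(L)h\leq2h\leq e+2$. If it is not, Riemann-Roch gives
$h\leq e-(g-1)\leq e-\frac{e}{2r}=e/\delta(L)$.
\end{proof}

\section{The continuous moving part}

Fix $a:X\to A$ with $n=\dim X$ and $k=\dim a(X)\geq1$. Choose a very ample
divisor $\Theta$ on $A$ and set $H=a^*\Theta$. Numerically, $H^k$ is a positive
multiple of a general fibre of the Stein factorization of $a$. So for $L$ nef,
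\begin{equation}\label{abig}
L\ \hbox{ is $a$-big}\iff L^{n-k}H^k>0.
\end{equation}
When $k=n$ this condition always holds.

Call a line bundle $N$ \emph{$a$-generated} if it is a quotient of a direct sum
of bundles $a^*\alpha$ with $\alpha\in\widehat A$. This is a weak form of the
continuous global generation of Pareschi and Popa \cite{PP}. Such an $N$ is
nef, because on any curve it receives a nonzero map from a line bundle of degree
$0$. Moreover $N+H$ is free, because it is a quotient of a sum of bundles
$a^*(\Theta\otimes\alpha)$, and these are free by (F3).

\begin{definition}\label{moving} Assume $h^0_a(L)>0$, and let
$U\subseteq\widehat A$ be a nonempty open set on which
$h^0(L\otimes a^*\alpha)=h^0_a(L)$. Write $\cI\otimes L$ for the image of the
evaluation map
$$\bigoplus_{\alpha\in U}H^0(L\otimes a^*\alpha)\otimes a^*\alpha^{-1}
\longrightarrow L.$$
Let $\sigma:X'\to X$ be a birational morphism with $X'$ smooth and
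$\cI\cO_{X'}=\cO_{X'}(-W)$ invertible. The \emph{continuous moving part} of $L$
is $M=\sigma^*L-W$. We write $a$ also for $a\circ\sigma$.
\end{definition}

Everything below holds for any choice of $U$ and $\sigma$.

\begin{lemma}\label{M} The bundle $M$ is $a$-generated, $h^0_a(M)=h^0_a(L)$ and
$\delta(M)\geq\delta(L)$. If $L$ is nef, then $L^n\geq(\sigma^*L)^{n-j}M^j$ for
$0\leq j\leq n$.
\end{lemma}

\begin{proof} The evaluation map pulls back to a surjection onto $M$. So $M$ is
$a$-generated, and $H^0(M\otimes a^*\alpha)=H^0(L\otimes a^*\alpha)$ for
$\alpha\in U$. By semicontinuity the continuous ranks agree. Since $W$ is
effective, the other claims follow from Lemma~\ref{delta}(i) and (F2).
\end{proof}

The next example is not used in the proofs. It shows that $\sigma$ cannot be
omitted from the definition, and that (iii) is sharp even when $\delta(L)=2$.

\begin{example}\label{example} Let $A$ be an elliptic curve and $B$ a line
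bundle of degree $e\geq2$ on it. Consider the weighted projective bundle
$${\rm Proj}_A\,{\rm Sym}(Bx_0\oplus Bx_1\oplus\cO_Ay\oplus\cO_Az)$$
with weights $1,1,2,5$. Let $a:X\to A$ be the hypersurface
$z^2=y^5+f(x_0,x_1)$, where
$f\in H^0(A\times\mathbb P^1,B^{10}\boxtimes\cO(10))$ has smooth zero divisor.
Then $X$ misses the singular locus of the ambient space and is a smooth
threefold. The sheaf $L=\cO_X(1)$ is a line bundle, and it is nef because $2L$
is free. By adjunction $K_X=L+2a^*B$, so $\delta(L)=2$. Since
$a_*L=B\oplus B$, we have $h^0_a(L)=2e$.

The divisors $\{x_i=0\}\in|L-a^*B|$ meet transversally along a section $\Gamma$
of $a$. As $y$ has no zero on $\Gamma$, we have $L\cdot\Gamma=0$. From
$(L-a^*B)^2=\Gamma$ we now get $L^2\cdot a^*B=e$ and $L^3=2e$. Thus $L$ is
$a$-big and
$$L^3=h^0_a(L)<\delta(L)\,h^0_a(L).$$
Here $\cI$ is the ideal of the curve $\Gamma$, so removing only fixed divisors
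on $X$ would leave $L$ unchanged, and (ii) would fail. These threefolds have
$K_X^3=8e$ and $h^0_a(K_X)=6e$. They lie on the Noether-Severi line studied by
Hu and Zhang \cite{HZ}.
\end{example}

\section{Proof of Main Theorem}

\subsection{Leading terms along a curve}

\begin{proposition}\label{count} Let $T$ be a variety of dimension $k\geq1$,
with a nef divisor $L$ and a big and free divisor $H$. Let $C$ be the
intersection of general members $H_1,\dots,H_{k-1}\in|H|$, with $C=T$ if $k=1$.
Then
$$(L+kH)^k\geq\delta(L_{|C})\,k!\,h^0(T,L).$$
\end{proposition}

\begin{proof} By Bertini, $C$ is a smooth irreducible curve. Moving $L$ and $H$
in their linear equivalence classes, we may assume that $H$ is effective and
that neither support contains $C$. Write $H_i=H+{\rm div}(x_i)$ with
$x_i\in H^0(H)$. Since $H$ is free and $H\cdot C>0$, some $y\in H^0(H)$ is
nonconstant on $C$.

The local ring $\cO_{T,C}$ at the generic point of $C$ is regular, with
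parameters $x_1,\dots,x_{k-1}$. Its associated graded ring is
$\Bbbk(C)[x_1,\dots,x_{k-1}]$. Order the exponents $b\in\mathbb N^{k-1}$ first by
total degree $|b|$ and then lexicographically. For $0\neq s\in\cO_{T,C}$, write
the smallest term of its initial form as
$$\ell(s)\,x^{v(s)},\qquad \ell(s)\in\Bbbk(C)^*,\quad v(s)\in\mathbb N^{k-1}.$$
Then $v(st)=v(s)+v(t)$ and $\ell(st)=\ell(s)\ell(t)$. Looking at the smallest
exponent in a linear relation, we also obtain:
\begin{itemize}
\item[$(*)$] A family of nonzero elements is linearly independent over $\Bbbk$
if, for each $b$, the coefficients $\ell(s)$ of its members with $v(s)=b$ are
linearly independent over $\Bbbk$.
\end{itemize}

\smallskip
\noindent\underline{\it Step 1.} {\it Linear series on $C$.} Put
$$V_b=\{\ell(s)\mid 0\neq s\in H^0(L),\ v(s)=b\}\cup\{0\}.$$
These vector spaces are the graded pieces of the filtration of $H^0(L)$ by $v$,
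so
\begin{equation}\label{sum}
\sum_b\dim V_b=h^0(T,L).
\end{equation}
We claim that $V_b\subseteq H^0(C,L_{|C})$. Near any point of $C$, let
$\lambda$ and $\eta$ be local equations of $L$ and $H$. The ideal $I$ of $C$ is
generated by the functions $\eta x_i$. If $s\in H^0(L)$ and $v(s)=b$, the regular
function $\lambda s$ lies in $I^{|b|}$ at the generic point of $C$. Hence it
lies in $I^{|b|}$, because the sheaves $I^j/I^{j+1}$ are locally free on $C$.
Write $\lambda s=\sum_{|c|=|b|}g_c\,(\eta x)^c$ with $g_c$ regular. Then
$\lambda_{|C}\,\ell(s)=(g_b\,\eta^{|b|})_{|C}$ is regular, as claimed.

\smallskip
\noindent\underline{\it Step 2.} {\it A pencil for each exponent.} From now on
$b$ runs over the finitely many exponents with $V_b\neq0$. We have
$1,y\in H^0(H)$ and $v(1)=v(y)=0$. So every nonzero element of $V_b+yV_b$ is
$\ell(s)$ for some $s\in H^0(L+H)$ with $v(s)=b$. By Lemma~\ref{clifford} there
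are $s_b,t_b\in H^0(L+H)$ with $v(s_b)=v(t_b)=b$ such that
$f_b=\ell(s_b)/\ell(t_b)$ has degree
\begin{equation}\label{degree}
e_b=[\Bbbk(C):\Bbbk(f_b)]\geq\delta(L_{|C})\dim V_b.
\end{equation}
Lift a basis of $\Bbbk(C)$ over $\Bbbk(f_b)$ to units
$u_{b,1},\dots,u_{b,e_b}$ of $\cO_{T,C}$. Fix a divisor $P$ on $T$ such that
$H^0(P)$ contains all the $u_{b,j}$.

\smallskip
\noindent\underline{\it Step 3.} {\it The count.} For $m\geq1$ and for every $b$,
consider the products
$$u_{b,j}\;s_b^{\,i}\,t_b^{\,m-i}\;x^c,\qquad
1\leq j\leq e_b,\quad 0\leq i<m,\quad c\in\{0,\dots,m-1\}^{k-1}.$$
They belong to $H^0(P+m(L+kH))$. Such a product has exponent $mb+c$, which
determines both $b$ and $c$. For fixed $b$ and $c$ the leading coefficients are
$\ell(t_b)^m f_b^{\,i}\,\ell(u_{b,j})$. These are linearly independent over
$\Bbbk$, since $f_b$ is transcendental and the $\ell(u_{b,j})$ are independent
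over $\Bbbk(f_b)$. By $(*)$, (\ref{degree}) and (\ref{sum}),
$$h^0(P+m(L+kH))\;\geq\; m^k\sum_be_b\;\geq\; m^k\,\delta(L_{|C})\,h^0(T,L).$$
Let $m\to\infty$ and apply (F1).
\end{proof}

\begin{proof}[Proof of Theorem A] Put $D=L+kH$. Since $L$ and $H$ are nef and
$L^{n-k}H^k>0$, we have $D^{n-i}H^i>0$ for $0\leq i\leq k$. Cut $X$ successively
by $n-k$ general members of $|D|$. By Bertini this gives smooth irreducible
varieties
$$X=T_n\supset T_{n-1}\supset\dots\supset T_k=T.$$
For $j>k$ the kernel of $H^0(T_j,L)\to H^0(T_{j-1},L)$ is $H^0(T_j,-kH)$, which
vanishes because $D^{n-1}H>0$. Thus $h^0(T,L)\geq h^0(X,L)$. The divisor
$H_{|T}$ is big because $D^{n-k}H^k>0$.

Let $C\subseteq T$ be cut out by $k-1$ general members of $|H|$ on $X$. It is a
smooth irreducible complete intersection, which is the only property of the
$H_i$ used in the proof of Proposition~\ref{count}. That proposition and
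Lemma~\ref{delta}(ii) give
\[D^n=(D_{|T})^k\geq\delta(L_{|C})\,k!\,h^0(T,L)\geq\delta(L)\,k!\,h^0(X,L).
\qedhere\]
\end{proof}

\subsection{The proof}

We return to $a:X\to A$, with $k=\dim a(X)\geq 1$, $q=\dim A$, and
$H=a^*\Theta$ for a very ample $\Theta$.

\begin{proposition}\label{cover} Let $L$ be nef. If $k<n$, assume that $L$ is
$a$-big and $a$-generated. Then $L^n\geq\delta(L)\,k!\,h^0_a(L)$.
\end{proposition}

\begin{proof} Let $\mu$ be multiplication by $d$, and form the cartesian square
$$\begin{CD}
X_d @>{\pi}>> X\\
@V{a_d}VV @VV{a}V\\
A @>{\mu}>> A.
\end{CD}$$
The scheme $X_d$ is smooth, possibly disconnected. The divisor
$H_d=a_d^*\Theta$ is free. By (F3) and flat base change,
$$H_d\equiv\frac1{d^2}\,\pi^*H,\qquad
h^0(X_d,\pi^*L)=\sum_{\alpha^d=\cO_A}h^0(X,L\otimes a^*\alpha)
\geq d^{2q}\,h^0_a(L).$$
By (\ref{abig}), $(\pi^*L)^{n-k}H_d^k$ is positive on each component of $X_d$.
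If $k<n$, then $\pi^*L$ is $a_d$-generated, since
$\pi^*a^*\alpha=a_d^*\mu^*\alpha$, and so $\pi^*L+kH_d$ is free. Apply Theorem A
on each component, use Lemma~\ref{delta}(i), and add the results:
$$d^{2q}\Big(L+\frac{k}{d^2}H\Big)^n=(\pi^*L+kH_d)^n
\geq\delta(L)\,k!\,d^{2q}\,h^0_a(L).$$
Divide by $d^{2q}$ and let $d\to\infty$.
\end{proof}

\begin{proof}[Proof of the Main Theorem] Part (i) is the case $k=n$ of
Proposition~\ref{cover}. For the other two parts we may assume $h^0_a(L)>0$. Let
$M$ and $\sigma:X'\to X$ be as in Definition~\ref{moving}.

\medskip
\noindent(ii) Lemma~\ref{M} and Proposition~\ref{cover}, applied to $M$, give
$$L^n\geq M^n\geq\delta(M)\,k!\,h^0_a(M)\geq\delta(L)\,k!\,h^0_a(L).$$

\noindent(iii) Write $L$ and $H$ also for their pull-backs to $X'$. Let
$\psi:X'\to\mathbb P^N$ be the morphism given by the free system $|M+H|$, and
let
$$X'\stackrel{\phi}{\longrightarrow}Z\longrightarrow\mathbb P^N\times A$$
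be the Stein factorization of $(\psi,a)$. The variety $Z$ is normal, of
dimension $j\geq k$. Let $a_Z:Z\to A$ be the projection, put $H_Z=a_Z^*\Theta$,
and let $R$ be the pull-back to $Z$ of $\cO(1)\boxtimes\Theta^{-1}$. Then
$M=\phi^*R$.

Since $\phi_*\cO_{X'}=\cO_Z$, we have
$H^0(R\otimes a_Z^*\alpha)=H^0(M\otimes a^*\alpha)$ for all $\alpha$. So $R$ is
$a_Z$-generated and has continuous rank $h^0_a(L)$. As $R+2H_Z$ is ample and
$H_Z^{k+1}\equiv0$, we also have
$$R^{j-k}H_Z^k=(R+2H_Z)^{j-k}H_Z^k>0.$$
These properties persist on a resolution of $Z$. There
Proposition~\ref{cover} applies and gives $R^j\geq k!\,h^0_a(L)$.

Let $F$ be a general fibre of $\phi$. The nef divisor $L+H$ is big, because
$(L+H)^n\geq L^{n-k}H^k>0$ by (\ref{abig}). Its restriction to $F$ is $L_{|F}$, so
by (F2) the integer $L^{n-j}\cdot F$ is positive. By Lemma~\ref{M} and the
projection formula,
\[L^n\geq L^{n-j}M^j=(L^{n-j}\cdot F)\,R^j\geq k!\,h^0_a(L).\qedhere\]
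\end{proof}

\end{document}
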